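# A short proof of the Brian–Farah conjugacy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brian and Farah characterized the pairs of trivial automorphisms of $\mathcal P(\mathbb N)/\mathrm{Fin}$ that are conjugate under the Continuum Hypothesis (CH). Their proof rests on Brian's difficult theorem that, under CH, the shift is conjugate to its inverse. We give a short proof of the characterization, including Brian's theorem, from Ramsey's theorem. The proof also gives explicit complete invariants.

## 1. Introduction

An *almost permutation* of a countable set $\Omega$ is a bijection $f$ between two cofinite subsets of $\Omega$. It induces the *trivial automorphism* $\alpha_f([X])=[f[X]]$ of $\mathcal P(\Omega)/\mathrm{Fin}$. Put
$$\mathfrak A_f=(\mathcal P(\Omega)/\mathrm{Fin},\alpha_f),\qquad \operatorname{ind}(f)=|\Omega\setminus\operatorname{dom}f|-|\Omega\setminus\operatorname{ran}f|.$$
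Thus $\alpha_f$ and $\alpha_g$ are conjugate exactly when $\mathfrak A_f\cong\mathfrak A_g$. Throughout, $\mathbb N=\{0,1,\dots\}$, and "almost all" means "all but finitely many".

Draw an edge from $p$ to $f(p)$ for each $p\in\operatorname{dom}f$. Each connected component, or *orbit*, is a cycle, a finite path, a *ray* (forward, $0\to1\to\cdots$, or backward, $\cdots\to1\to0$), or a two-way infinite *line*. There are only finitely many finite paths and rays. A ray contributes $\pm1$ to the index and other orbits contribute $0$. So the index has the same parity as the number $\operatorname{rays}(f)$ of rays. Define
$$\operatorname{ends}(f)=\operatorname{rays}(f)+2\cdot(\text{number of lines})\in\mathbb N\cup\{\infty\},$$
$$\Lambda(f)=\{(a,b): a\ge1,\ b\ge0,\ \text{infinitely many cycles of $f$ have length in } a+b\mathbb N\}.$$

**Theorem.** *For almost permutations $f,g$ of $\mathbb N$, the following are equivalent.*

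1. *CH implies that $\alpha_f$ and $\alpha_g$ are conjugate. That is, they are conjugate in every forcing extension satisfying CH, including the universe itself if CH holds.*
2. *The indices of $f$ and $g$ have the same parity, and $\mathfrak A_f\equiv\mathfrak A_g$.*
3. *$\alpha_f$ and $\alpha_g$ are conjugate in some forcing extension.*
4. *The indices have the same parity, $\operatorname{ends}(f)=\operatorname{ends}(g)$, and $\Lambda(f)=\Lambda(g)$.*

*In particular, under CH, conjugacy is equivalent to (2).*

### Previous work

The equivalence of (1)–(3) is the main theorem of Brian and Farah [2, Theorem 1.1]. Theirs is the only earlier proof I know. It uses as a black box Brian's theorem [1] that CH makes the shift $\sigma$ conjugate to $\sigma^{-1}$. That theorem answered a question of van Douwen. It depends on a lifting lemma whose proof, an analysis of finite digraphs, occupies most of [1].

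The proof in [2] also uses the Feferman–Vaught theorem [5] and the saturation of reduced products [6]. In [2, §4.2], countable saturation of the shift is obtained by reworking the proofs in [1]. The authors ask there for a direct proof that the shift and its inverse are elementarily equivalent and countably saturated, and they expect it to be difficult.

### What is new

Section 2 gives that direct proof. Ramsey's theorem cuts a labelled ray into finite blocks that all look alike. It then makes no difference whether the blocks are strung together towards infinity or from infinity. The same argument handles cycles, so it replaces all three black boxes [1], [5] and [6].

Condition (4) is also new. It is plainly absolute, which makes the forcing statements immediate.

The proof of the Theorem uses only these textbook facts.

* Every finite colouring of the pairs from an infinite set has an infinite homogeneous set (Ramsey).
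* Elementarily equivalent $\aleph_1$-saturated structures of size $\aleph_1$ in a countable language are isomorphic [4, Theorem 5.1.13].
* Collapsing $2^{\aleph_0}$ to $\aleph_1$ with countable conditions forces CH and adds no subsets of $\mathbb N$ [7].

Several ideas are borrowed. Cutting an infinite word by Ramsey's theorem is due to Büchi [3], and the profiles below are a version of the finite theories in Shelah's composition method [8]. For cycles, Lemmas 2 and 4 reprove special cases of [5] and [6]. Sections 3 and 4 follow [2] in decomposing into orbits, defining ends and congruence conditions through fixed elements, and detecting parity by pairing ends. No result of [1] or [2] is assumed.

## 2. Rays and cycles

Call a formula *normal* if it is prenex and the symbol $\alpha$ is applied only to variables. Every formula is equivalent to a normal one, since subterms can be named by extra quantified variables. When we substitute a set into a formula, we mean its class modulo Fin.

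### Profiles

Let $u$ be a nonempty finite word over the alphabet $\{0,1\}^m$, where $m\ge0$. A *lift* of $u$ is a word over $\{0,1\}^{m+1}$ obtained by appending one bit to each letter. Define the *$k$-profile* $t_k(u)$, for all $m$ at once, by
$$t_0(u)=(\text{first letter},\ \text{set of ordered pairs of consecutive letters},\ \text{last letter}),$$
$$t_{k+1}(u)=\{t_k(v): v\text{ is a lift of }u\}.$$

For fixed $m$ and $k$, the map $t_k$ is a homomorphism from words under concatenation into a finite semigroup. For $k=0$ the product is
$$(a,P,b)(c,Q,d)=(a,\ P\cup\{(b,c)\}\cup Q,\ d).$$
For $k+1$ it is the elementwise product of sets, because the lifts of $uu'$ are exactly the concatenations of a lift of $u$ with a lift of $u'$.

### Cuttings

In this section every almost permutation is either a single ray or *rotary*, meaning that it consists of infinitely many cycles.

A *cutting* of a ray is a partition into finite intervals $I_0,I_1,\dots$, called *blocks*, numbered from the endpoint outwards. For a rotary map we fix one cutting: its blocks are the cycles, each with a chosen first point. **Every block is read in the direction of its edges.**

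A tuple $\bar X=(X_1,\dots,X_m)$ of subsets labels each point by its membership pattern in $\{0,1\}^m$. So each block spells a word $\bar X|I_n$. The *$k$-spectrum* of $\bar X$ is
$$\operatorname{sp}_k(\bar X)=\{t : t=t_k(\bar X|I_n)\text{ for infinitely many }n\}.$$
Almost all blocks have their profile in the spectrum.

A cutting of a ray is *$k$-good for $\bar X$* if $\operatorname{sp}_k(\bar X)=\{e\}$ with $e^2=e$. Coarsening such a cutting, by merging consecutive blocks, does not change the spectrum, since all powers of $e$ equal $e$. The cutting of a rotary map is always counted as good.

**Lemma 1.** *Given countably many pairs $(k,\bar X)$ on a ray, every cutting has a coarsening that is $k$-good for $\bar X$ for all of these pairs.*

*Proof.* Regard the cutting as an infinite set of cuts. For one pair $(k,\bar X)$, colour each pair of cuts by the $k$-profile of $\bar X$ on the interval between them. Take an infinite homogeneous set of cuts, with colour $e$. Any three of its cuts show that $e^2=e$.

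Treating the given pairs in turn yields a decreasing sequence of infinite sets of cuts. Take an infinite subset of the first that is almost contained in each of them. ∎

**Lemma 2 (transfer).** *Let $f,f'$ be both rays, of any directions, or both rotary. Let $\varphi(\bar x)$ be normal with $k$ quantifiers. Suppose that $f,f'$ have cuttings that are $k$-good for $\bar X,\bar X'$ respectively, and that $\operatorname{sp}_k(\bar X)=\operatorname{sp}_k(\bar X')$. Then*
$$\mathfrak A_f\models\varphi(\bar X)\iff\mathfrak A_{f'}\models\varphi(\bar X').$$

*Proof.* We use induction on $k$.

*Base case.* An atomic formula is an equation between Boolean combinations of the $x_i$ and $\alpha(x_i)$. Almost every point is the head of exactly one edge, and $f(p)\in f[X_i]$ if and only if $p\in X_i$. So the equation says that almost all edges carry a pair of letters from a certain fixed set.

Hence the truth of a quantifier-free normal formula depends only on which pairs of letters occur on infinitely many edges. The set of these pairs is
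$$\bigcup_{(a,P,b)\in\operatorname{sp}_0(\bar X)}\bigl(P\cup\{(b,a)\}\bigr).$$
Indeed, for almost every block, the edge leaving its last point enters the first point of a block with the same profile. That block is the same block in the rotary case, and a neighbouring block on a ray. The displayed set is the same for $\bar X$ and $\bar X'$.

*Step from $k$ to $k+1$.* By negation and symmetry, it suffices to treat $\varphi=\exists y\,\psi(\bar x,y)$ and to prove the forward implication. Let $Y$ be a witness for $\bar X$. On a ray, use Lemma 1 to coarsen the cutting of $f$ so that it is $k$-good for $(\bar X,Y)$. This does not change $\operatorname{sp}_{k+1}(\bar X)$. Put
$$\mathcal E=\operatorname{sp}_{k+1}(\bar X)=\operatorname{sp}_{k+1}(\bar X'),\qquad F=\operatorname{sp}_k(\bar X,Y).$$
For every $n$ we have
$$t_k((\bar X,Y)|I_n)\in t_{k+1}(\bar X|I_n),$$
and for almost all $n$ these two profiles lie in $F$ and $\mathcal E$ respectively. Hence every $E\in\mathcal E$ meets $F$, and $F\subseteq\bigcup\mathcal E$.

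Now define $Y'$ block by block. For each $E\in\mathcal E$, there are infinitely many blocks of $f'$ on which $\bar X'$ has $(k+1)$-profile $E$. By the definition of $t_{k+1}$, on each such block we can choose $Y'$ to give $(\bar X',Y')$ any $k$-profile in $E$. Let these profiles run periodically through $E\cap F$. On the finitely many blocks not covered by any $E$, let $Y'$ be empty.

Then $\operatorname{sp}_k(\bar X',Y')=F$. In particular, the cutting of $f'$ is $k$-good for $(\bar X',Y')$. By induction, $\mathfrak A_{f'}\models\psi(\bar X',Y')$. ∎

**Lemma 3.** *If $f,g$ are both rays, or are both rotary with $\Lambda(f)=\Lambda(g)$, then $\mathfrak A_f\equiv\mathfrak A_g$.*

*Proof.* Fix $k$. We apply Lemma 2 to the empty tuple. The alphabet then has one letter, so a block of length $\ell$ has $k$-profile $s^\ell$, where $s$ is the profile of the word of length one. The powers of $s$ are eventually periodic, since they lie in a finite semigroup.

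For rays, let $p$ be a large multiple of the period, so that $s^p$ is idempotent. Cut both rays into blocks of length $p$. Both spectra are $\{s^p\}$.

For rotary maps, let $t$ be a power of $s$. The set $\{\ell\ge1:s^\ell=t\}$ has the form $a+b\mathbb N$, possibly with $b=0$. So $t$ is in the spectrum for $f$ exactly when $(a,b)\in\Lambda(f)$, and likewise for $g$. Again the spectra agree. ∎

**Lemma 4.** *If $f$ is a ray or is rotary, then $\mathfrak A_f$ is $\aleph_1$-saturated.*

*Proof.* Let $\{\varphi_i(\bar X_i,y):i\in\mathbb N\}$ be finitely satisfiable, where $\varphi_i$ is normal with $k_i$ quantifiers and $\bar X_i$ is its tuple of parameters. Choose $Y_n$ satisfying $\varphi_0,\dots,\varphi_n$. Fix one cutting that is $k_i$-good for $(\bar X_i,Y_n)$ for all $i$ and $n$. On a ray, Lemma 1 provides it.

For each $i$ there are only finitely many possible spectra. So, after passing to a diagonal subsequence of $(Y_n)$, there are sets $F_i$ such that
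$$\operatorname{sp}_{k_i}(\bar X_i,Y_n)=F_i\qquad\text{whenever } i\le n.$$
It remains true that $Y_n$ satisfies $\varphi_0,\dots,\varphi_n$.

Choose $j_0<j_1<\cdots$ increasing so fast that, for all $i\le n$:

* the $k_i$-profile of $(\bar X_i,Y_n)$ on $I_j$ lies in $F_i$ for every $j\ge j_n$;
* every member of $F_i$ occurs as this profile for some $j\in[j_n,j_{n+1})$.

Let $Y$ agree with $Y_n$ on the blocks $I_j$ with $j_n\le j<j_{n+1}$, for every $n$. Then, for every $i$,
$$\operatorname{sp}_{k_i}(\bar X_i,Y)=F_i=\operatorname{sp}_{k_i}(\bar X_i,Y_i).$$
So the cutting is $k_i$-good for $(\bar X_i,Y)$. Since $Y_i$ satisfies $\varphi_i$, so does $Y$, by Lemma 2. ∎

Under CH these structures have size $\aleph_1$. Uniqueness of saturated models gives the following corollary, whose first case is Brian's theorem.

**Corollary 5 (CH).** *If $f,g$ are both rays, or are both rotary with $\Lambda(f)=\Lambda(g)$, then $\mathfrak A_f\cong\mathfrak A_g$.* ∎

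## 3. Recovering the invariants

Now let $f$ be any almost permutation. Divide each line into two half-lines. The *ends* of $f$ are the classes modulo Fin of the rays and half-lines, so there are $\operatorname{ends}(f)$ of them. An element $d$ of $\mathfrak A_f$ is *fixed* if $\alpha_f(d)=d$. A set of ends *splits* a line if it contains exactly one of that line's two ends.

**Lemma 6.**

(a) *The ends are exactly the minimal nonzero fixed elements.*

(b) *The classes of unions of cycles are exactly the fixed elements that lie above no end.*

(c) *A set $T$ of ends is the set of all ends below some fixed element if and only if $T$ splits only finitely many lines.*

*Proof.* The class $[D]$ is fixed if and only if only finitely many edges have exactly one endpoint in $D$. So ends and classes of unions of cycles are fixed. Moreover, if $[D]$ is fixed, then:

* each end is below $[D]$ or disjoint from it;
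* almost every orbit is contained in $D$ or disjoint from it.

The first point shows that ends are minimal. If a fixed $[D]$ lies above no end, then $D$ meets every orbit in a finite set. By the second point, $D$ then differs finitely from a union of cycles. This gives (b). An infinite union of cycles divides into two infinite unions of cycles, so there are no other minimal elements. This gives (a).

The second point also gives "only if" in (c). For "if", take the union of all lines with both ends in $T$ and of the finitely many rays and half-lines representing the other members of $T$. ∎

**Lemma 7.** *If $\mathfrak A_f\equiv\mathfrak A_g$, then $\operatorname{ends}(f)=\operatorname{ends}(g)$ and $\Lambda(f)=\Lambda(g)$.*

*Proof.* By Lemma 6, "is an end" and "is the class of a union of cycles" are expressed by first-order formulas independent of $f$. So the theory determines the number of ends.

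Given $a\ge1$ and $b\ge0$, consider the sentence saying that there are $x\ne0$ and $y$ such that:

(i) the elements $\alpha^i(x)$ for $0\le i<a$ and $\alpha^j(y)$ for $0\le j<b$ are pairwise disjoint, and their join is the class of a union of cycles;

(ii) every $z\le x$ equals $x\wedge d$ for some fixed $d$.

Suppose $x=[X]$, with $X$ contained in a union of cycles. Then (ii) holds exactly when $X$ meets almost every cycle in at most one point. Indeed, in that case, for $z=[Z]$ with $Z\subseteq X$, take $d$ to be the class of the union of the cycles meeting $Z$. Otherwise, let $Z$ select one point of $X$ from each cycle containing at least two. Then $[Z]$ violates (ii), because a fixed element contains or omits almost every cycle.

So the sentence says that infinitely many cycles can be tiled by one arc of $a$ points and any number of arcs of $b$ points. The starting points of the arcs are given by $x$ and $y$ respectively. This holds exactly when $(a,b)\in\Lambda(f)$. ∎

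**Lemma 8.** *If $\mathfrak A_f\cong\mathfrak A_g$, then the indices of $f$ and $g$ have the same parity.*

*Proof.* By Lemma 6(a), an isomorphism identifies the ends of $f$ with those of $g$. The lines of $f$ define a matching $M$ on this set, leaving $\operatorname{rays}(f)$ ends unmatched. The lines of $g$ similarly define a matching $M'$. By Lemma 6(c), a set of ends splits only finitely many pairs of $M$ if and only if it splits only finitely many pairs of $M'$.

Suppose $M\setminus M'$ is infinite. Partition the ends into *cells*: the pairs of $M'$ and the remaining singletons. Each pair in $M\setminus M'$ meets two cells, and each cell meets at most two pairs of $M$. So we can choose infinitely many pairs in $M\setminus M'$, no two of which meet a common cell. For each chosen pair, select one of the two cells it meets. The union of the selected cells splits every chosen pair and no pair of $M'$, a contradiction.

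Thus $M\setminus M'$ is finite, and by symmetry so is $M'\setminus M$. Counting the ends not covered by $M\cap M'$ in two ways gives
$$\operatorname{rays}(f)+2|M\setminus M'|=\operatorname{rays}(g)+2|M'\setminus M|.$$
So $\operatorname{rays}(f)$ and $\operatorname{rays}(g)$ have the same parity. ∎

## 4. Proof of the Theorem

The orbits of $f$ and $g$ are the same in every forcing extension. So condition (4) is absolute.

**(2) ⇒ (4).** This is Lemma 7.

**(3) ⇒ (4).** Apply Lemmas 7 and 8 in the extension, and use absoluteness.

**(4) ⇒ (1).** Work in any extension satisfying CH. Suppose the underlying set is partitioned into finitely many pieces, with only finitely many edges between different pieces. Then $\mathfrak A_f$ is the direct product of the structures of the pieces, and finite pieces contribute one-element factors.

By Corollary 5, all rays give the same structure $S$, up to isomorphism. Hence a line gives $S^2$. Let $W$ be the structure given by $\aleph_0$ lines, and let $R_f$ be the structure given by the cycles of $f$. Then
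$$\mathfrak A_f\cong\begin{cases}R_f\times S^{\operatorname{ends}(f)}&\text{if }\operatorname{ends}(f)<\infty,\\ R_f\times W\times S^{\operatorname{rays}(f)}&\text{if }\operatorname{ends}(f)=\infty,\end{cases}$$
and likewise for $g$. Separating one line from the others shows that $W\cong W\times S^2$. So in the second case only the parity of the exponent matters.

It remains to see that $R_f\cong R_g$. If $(1,1)\in\Lambda(f)=\Lambda(g)$, both maps have infinitely many cycles, and Corollary 5 applies. Otherwise $R_f$ and $R_g$ both have one element. Hence $\mathfrak A_f\cong\mathfrak A_g$.

**(1) ⇒ (2) and (3).** Force CH without adding subsets of $\mathbb N$. By (1), $\mathfrak A_f\cong\mathfrak A_g$ in the extension, which gives (3). By Lemma 8, (2) also holds there. The two structures, their theories and the two indices are unchanged by this forcing, so (2) holds in the ground model. ∎

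## 5. Two by-products

This section is not needed for the Theorem.

First, Lemma 3 answers both parts of [2, Question 7.3] positively. Suppose two sequences of cycle lengths tend to infinity and, for every $d\ge1$, are eventually termwise congruent modulo $d$. Then they have the same $\Lambda$, so they give elementarily equivalent structures. The sequences $(2i)!$ and $(2i+1)!$ are an example.

Second, the parity clause in (2) cannot be dropped. This answers [2, Question 7.1] as conjectured there.

**Proposition 9.** *Let $f$ consist of $\aleph_0$ lines, and let $g$ consist of $\aleph_0$ lines and one ray. Then $\mathfrak A_f\equiv\mathfrak A_g$.*

*Proof.* Fix a sentence $\varphi$. By the Feferman–Vaught theorem [5], there are sentences $\psi_1,\dots,\psi_l$ and a formula $\Theta$ of Boolean algebras such that, for every direct product,
$$\prod_{i\in I}A_i\models\varphi\iff\mathcal P(I)\models\Theta(Z_1,\dots,Z_l),\qquad Z_j=\{i:A_i\models\psi_j\}.$$
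Take $I=\{0,\dots,n\}$ and $A_0=W$, and let $A_1,\dots,A_n$ be structures of rays of any directions. By Lemma 3, each $Z_j$ is one of $\emptyset$, $\{0\}$, $I\setminus\{0\}$ and $I$. Which one it is does not depend on $n\ge1$ or on the directions.

A fixed formula cannot distinguish between sufficiently large finite Boolean algebras with one atom named. So $\varphi$ has the same truth value in all these products once $n$ is large. By separating finitely many lines, we see that $\mathfrak A_f$ is such a product for every even $n$, and $\mathfrak A_g$ is one for every odd $n$. ∎

## References

1. W. Brian, *Does $\mathcal P(\omega)/\mathrm{Fin}$ know its right hand from its left?*, arXiv:2402.04358.
2. W. Brian and I. Farah, *Conjugating trivial automorphisms of $\mathcal P(\mathbb N)/\mathrm{Fin}$*, arXiv:2410.08789.
3. J. R. Büchi, *On a decision method in restricted second order arithmetic*, in Logic, Methodology and Philosophy of Science, Stanford University Press, 1962, 1–11.
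4. C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
5. S. Feferman and R. Vaught, *The first order properties of products of algebraic systems*, Fund. Math. 47 (1959), 57–103.
6. B. Jónsson and P. Olin, *Almost direct products and saturation*, Compositio Math. 20 (1968), 125–132.
7. K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
8. S. Shelah, *The monadic theory of order*, Ann. of Math. 102 (1975), 379–419.
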